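# Kinetic Inductance of Josephson Junction Arrays at Finite Temperature: A Network Theorem and Field-Independent Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** At $T=0$, the inverse kinetic inductance of an overdamped junction array is that of a linear network whose bonds are the cosines of the ground-state phase differences. We extend this theorem of Yu and Stroud to arrays with thermal noise. For square, triangular and honeycomb arrays, the a.c. response equals the thermal average of the response of the instantaneous network, with an explicit error of order $T$ that is independent of array size and magnetic field. For large honeycomb arrays we prove more. In *every* field, whether commensurate, incommensurate or random, all ground-state bonds exceed $0.319$, and the direction-averaged inductance is less than $1.92$ times its zero-field value. Below a field-independent temperature, the network formula and a factor-of-two bound remain valid down to frequencies of order $e^{-\alpha/T}$. Similar results hold for square and triangular arrays with sufficiently skewed current-phase relations. For the sinusoidal square array, we show that no positive lower bound covers all flux patterns.

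## I. Introduction.

A magnetic field frustrates a Josephson junction array, and the transition temperature is expected to depend very irregularly on the flux $f$ per plaquette [1]. Inductance measurements show correspondingly sharp structure in $f$ [2]. The structure weakens on further cooling, and this is usually attributed to vortices that can no longer hop within a period of the drive [3].

Yu and Stroud [4] showed that at $T=0$ the response is that of an impedance network determined by the ground state. They found numerically that the inverse inductance $L^{-1}$ of square arrays varies only weakly with $f$, and they suggested adding Langevin noise to reach finite temperatures. Their theorem gives no lower bound on $L^{-1}$, since the bonds may be negative. Nor does it say at which temperatures and frequencies the network describes a large array.

Later work has treated parts of this problem. Korshunov [3] evaluated the network at weak field, assuming frozen vortices. A Kubo formula for the admittance is known [5], and thermal corrections have been estimated at zero field [6]. In the theory of glasses, Hessians of thermal snapshots are used as an approximation for frequency-dependent moduli [7]. The rigorous results on the planar XY model in [8,9] concern equilibrium at zero field. We know of no error bound for the network formula at $T>0$, and of no lower bound on $L^{-1}$ valid in all fields.

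Here we obtain both, without any knowledge of the ground state. The error bound holds for all three regular lattices. The lower bound holds under a one-variable condition on the current-phase relation, which the ordinary honeycomb array satisfies. Under that condition we prove, rather than assume, that the array responds as a frozen inductive network over an exponentially wide range of frequencies.

Section II gives an exact network representation at finite temperature. Section III derives three estimates from it. Section IV applies them to particular arrays, and Section V summarizes what is and is not settled.

## II. Formalism.

The array is a honeycomb, square or triangular lattice of $\ell\times\ell$ primitive cells, $\ell\ge3$, with periodic boundary conditions. It has $n$ grains, $N$ junctions and coordination number $\nu=2N/n$. For the oriented junction $b=(i,j)$, put

$$\phi_b=\theta_i-\theta_j-A_b,\qquad H=\sum_b U(\phi_b),\qquad c_b=U''(\phi_b). \tag{1}$$

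The magnetic phase factors $A_b$ are *arbitrary* real numbers, and screening is neglected. The function $U$ is smooth, even and $2\pi$-periodic, with energy units chosen so that $\max U''=1$. We write $m=\max|U''|$ and $\Lambda=\max|U'''|$, and set $k_B$ and the shunt conductance equal to one.

For ordinary junctions, $U=1-\cos\phi$ and $m=\Lambda=1$. Then $T$ is measured in units of $E_J/k_B$ and frequency in units of $2eRI_c/\hbar$.

Let $V\subset\mathbb R^N$ be the space of differences $u_i-u_j$, and let $P$ be the orthogonal projection onto $V$. Kirchhoff's law for the currents reads $PI=0$. We use the bilinear product $(x,y)=N^{-1}\sum_b x_by_b$, without complex conjugation, and regard $c$ as a diagonal matrix.

A uniform drive along the unit vector $\hat n$ adds $p(t)\xi_b$ to $\phi_b$. Here $\xi_b=\sqrt2\,\hat n\cdot d_b$, and $d_b$ is the unit vector along the junction. On all three lattices, $P\xi=0$ and $(\xi,\xi)=1$. With independent white noises $\eta_b$, the currents are

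$$I_b=\dot\phi_b+\dot p\,\xi_b+U'(\phi_b+p\xi_b)-\sqrt{2T}\,\eta_b ,$$

so Kirchhoff's law gives

$$\dot\phi=-P\,U'(\phi+p\xi)+\sqrt{2T}\,P\eta . \tag{2}$$

For $p\propto e^{zt}$, write the linear response of the mean current $(\xi,I)$ as $[z+K(z)]\,p$. The admittance is $1+K(z)/z$, and

$$L^{-1}(\omega)=\operatorname{Re}K(-i\omega).$$

For ordinary junctions this is normalized to one at zero field and zero temperature.

### A. Inverse Inductance at $T=0$: The Equivalent Network.

Linearizing Eq. (2) about a stable stationary state gives $K=K_{\rm net}$, where

$$K_{\rm net}(z;c)=(\xi,c\xi)-\big(Pc\xi,\,(z+PcP)^{-1}Pc\xi\big) \tag{3}$$

and the inverse acts on $V$. This is the theorem of [4], written for periodic boundaries: each bond has admittance $1+c_b/z$.

Let $\Gamma(c)=K_{\rm net}(0;c)$. If all $c_b$ are positive, then

$$\frac1{(\xi,c^{-1}\xi)}\;\le\;\Gamma(c)=\min_{v\in V}\big(\xi+v,\,c(\xi+v)\big)\;\le\;(\xi,c\xi). \tag{4}$$

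The upper bound comes from $v=0$. The lower bound is the Cauchy–Schwarz inequality applied to $(\xi,\xi+v)=1$.

### B. Inverse Inductance at Finite Temperature: Dynamical Evaluation.

The configurations $\phi$ form a flat compact torus with tangent space $V$. Let $\nabla$ be the gradient on this torus, and let $\partial_\mu$ be derivatives along an orthonormal basis of $V$. Brackets denote averages with weight $e^{-H/T}$. At $p=0$, the generator of Eq. (2) is

$$\mathcal L=T\nabla^2-\nabla H\cdot\nabla,\qquad \langle g\,\mathcal Lg'\rangle=-T\langle\nabla g\cdot\nabla g'\rangle .$$

Put $J=\sum_b\xi_bU'(\phi_b)$, and write the probability density as the equilibrium density times $1+h$. To first order in $p$, the Fokker–Planck equation is $\dot h=\mathcal Lh+p\,\mathcal LJ/T$. Hence

$$K(z)=\langle(\xi,c\xi)\rangle+\frac1{NT}\big\langle J\,(z-\mathcal L)^{-1}\mathcal LJ\big\rangle , \tag{5}$$

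which is the Kubo formula [5]. At fixed size, its limit as $z\to0$ is the usual equilibrium helicity modulus,

$$K(0)=\langle(\xi,c\xi)\rangle-\frac{\langle J^2\rangle-\langle J\rangle^2}{NT}. \tag{6}$$

To recover a network, we use the commutation relation of Helffer and Sjöstrand [10]:

$$\nabla(-\mathcal Lg)=\mathcal A\,\nabla g,\qquad \mathcal A=-\mathcal L+PcP .$$

The operator $\mathcal A$ acts on $V$-valued functions of the configuration. Since $\nabla J=Pc\xi$, Eq. (5) becomes

$$K(z)=\langle(\xi,c\xi)\rangle-\big\langle\big(Pc\xi,\,(z+\mathcal A)^{-1}Pc\xi\big)\big\rangle . \tag{7}$$

Thermal noise therefore changes Eq. (3) in just two ways: $z$ is replaced by $z-\mathcal L$, and the result is averaged.

Although $PcP$ can have negative eigenvalues, $\mathcal A$ cannot. For real $v$, two integrations by parts give

$$0\le\big\langle(T\nabla\!\cdot v-v\cdot\nabla H)^2\big\rangle
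=T\langle v\cdot cv\rangle+T^2\sum_{\mu,\mu'}\langle\partial_\mu v_{\mu'}\,\partial_{\mu'}v_\mu\rangle
\le NT\,\langle(v,\mathcal Av)\rangle .$$

Thus $\mathcal A\ge0$. In the norm $\|v\|^2=\langle(v,\bar v)\rangle$, we have $\|(\mathcal A-i\omega)^{-1}\|\le1/\omega$.

Finally, define

$$\mathcal E(v,v')=T\sum_\mu\langle(\partial_\mu v,\partial_\mu v')\rangle,$$

$$\Phi_c(v)=\big\langle\big(\xi+v,\,c(\xi+v)\big)\big\rangle+z\langle(v,v)\rangle+\mathcal E(v,v).$$

Completing the square shows that, for any $v$ in the domain of $\mathcal L$,

$$K(z)=\Phi_c(v)-\big\langle\big(g,(z+\mathcal A)^{-1}g\big)\big\rangle,\qquad g=Pc(\xi+v)+(z-\mathcal L)v . \tag{8}$$

## III. Method of Calculation.

### A. The Network of a Thermal Configuration.

Set $z=-i\omega$ with $\omega>0$. In Eq. (8), take the solution of the network equations for the instantaneous configuration,

$$v^0=-(z+PcP)^{-1}Pc\xi,\qquad w^0=\xi+v^0 .$$

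Then $\Phi_c(v^0)=\langle K_{\rm net}\rangle+\mathcal E(v^0,v^0)$ and $g=-\mathcal Lv^0$.

Since $-\mathcal L\le\mathcal A+m$ and $\mathcal A\ge0$,

$$\big\|(-\mathcal L)^{1/2}(z+\mathcal A)^{-1}(-\mathcal L)^{1/2}\big\|\le\sup_{\lambda\ge0}\frac{\lambda+m}{|\lambda-i\omega|}\le1+\frac m\omega .$$

It follows that

$$|K-\langle K_{\rm net}\rangle|\le(2+m/\omega)\,\mathcal E(v^0,\bar v^0).$$

To bound $\mathcal E$, regard $v^0$ as a function of all $N$ variables $\phi_b$. Summing squared derivatives over all $N$ directions, rather than only those in $V$, can only increase the result. If $\mathbf 1_b$ is the unit vector of junction $b$, then

$$\frac{\partial v^0}{\partial\phi_b}=-(z+PcP)^{-1}P\mathbf 1_b\;U'''(\phi_b)\,w^0_b . \tag{9}$$

The inverse matrix has norm at most $1/\omega$, so $\mathcal E(v^0,\bar v^0)\le T\Lambda^2\omega^{-2}\|w^0\|^2$. Also $\|w^0\|^2=1+\|v^0\|^2\le1+m^2/\omega^2$. We have proved:

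**Theorem 1.** *For each of the three lattices, every size and field, and all $T,\omega>0$,*

$$\big|K(-i\omega)-\langle K_{\rm net}(-i\omega;c)\rangle\big|\le\frac{T\Lambda^2}{\omega^2}\Big(1+\frac{m^2}{\omega^2}\Big)\Big(2+\frac m\omega\Big). \tag{10}$$

### B. Low Frequencies.

The bound (10) is useful only above a power of $T$. To go lower, fix $0<\kappa<1$ and define

$$\tilde c_b=\max(c_b,\kappa),\qquad \epsilon=\frac1N\sum_b{\rm Prob}(c_b\le\kappa).$$

Let $\tilde K(z)$ be the right side of Eq. (7) with $c$ replaced by $\tilde c$. The Gibbs weight and $\mathcal L$ are left unchanged. The corresponding operator satisfies $\tilde{\mathcal A}\ge\kappa$, and $\|P\tilde c\xi\|\le1$. With $\gamma_*=\tilde K(0)$, the resolvent identity gives

$$|\tilde K(-i\omega)-\gamma_*|\le\omega/\kappa^2 . \tag{11}$$

The number $\gamma_*$ is the minimum of $\Phi_{\tilde c}$ at $z=0$ over real $v$. Taking $v=0$ gives $\gamma_*\le1$. Dropping $\mathcal E$ and minimizing in each configuration gives $\gamma_*\ge\langle\Gamma(\tilde c)\rangle\ge\kappa$.

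For a sharper upper bound, insert the minimizer $v^0$ of Eq. (4) for the bonds $\tilde c$. It is a Lipschitz function of $\phi$, and the analogue of Eq. (9) holds almost everywhere. The inverse matrix now has norm at most $1/\kappa$, and $\kappa(w^0,w^0)\le\Gamma(\tilde c)\le1$. Therefore

$$0\le\gamma_*-\langle\Gamma(\tilde c)\rangle\le T\Lambda^2/\kappa^3 . \tag{12}$$

It remains to compare $K$ with $\tilde K$. For this we must show that the induced phase differences do not concentrate on the rare junctions where $c\ne\tilde c$. We use the interpolation argument of Meyers [11], with the norms

$$\|x\|_q^q=\Big\langle N^{-1}\sum_b|x_b|^q\Big\rangle .$$

The required input is that $P$ is bounded on $\ell^4$, uniformly in the size. Mikhlin's theorem, transferred to $\mathbb Z^2$ [12], states that a Fourier multiplier with $|\partial^\beta M(k)|\le C_1|k|^{-|\beta|}$ for $|\beta|\le2$ has $\ell^4$ norm at most a constant times $C_1$.

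The entries of the Bloch matrix $P(k)$ are bounded ratios of trigonometric polynomials. Their denominator, the determinant of the Bloch Laplacian, vanishes only at $k=0$ and is comparable to $|k|^2$ there. The numerators must then vanish to second order, and the hypothesis follows.

To pass to the periodic array, cut $P(k)$ off smoothly at $|k|\sim1/\ell$. This preserves the derivative bounds and the values at all allowed $k\ne0$, and it makes the kernel summable. The norm bound then extends to periodic functions by testing on many periods. The mode $k=0$ adds a bounded term.

Since $P$ has norm one on $\ell^2$, the Riesz–Thorin theorem provides a $q>2$, independent of size, for which

$$\vartheta:=(1-\kappa)\sup_\ell\|P\|_{q\to q}<1 .$$

Now put $v=-(z+\tilde{\mathcal A})^{-1}P\tilde c\xi$ and $w=\xi+v$, with $z=-i\omega$. Because $P\xi=0$, the equation for $v$ is equivalent to

$$v=(z+1-\mathcal L)^{-1}P(1-\tilde c)(\xi+v).$$

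The operator $(z+1-\mathcal L)^{-1}=\int_0^\infty e^{-(1+z)t}e^{t\mathcal L}dt$ has norm at most one in $\|\cdot\|_q$, because $e^{t\mathcal L}$ is a Markov semigroup preserving the Gibbs weight. Iteration therefore converges, and $\|w\|_q\le\sqrt2/(1-\vartheta)$.

Insert this $v$ in Eq. (8), and write $\Delta=\tilde c-c$. Then $g=-P\Delta w$, and

$$K=\tilde K-\langle(w,\Delta w)\rangle-\big\langle\big(P\Delta w,(z+\mathcal A)^{-1}P\Delta w\big)\big\rangle .$$

We have $0\le\Delta_b\le2m$, and $\Delta_b=0$ unless $c_b\le\kappa$. Hölder's inequality, with $a=1-2/q$, gives

$$|K-\tilde K|\le(2m+4m^2/\omega)\,\epsilon^a\,\|w\|_q^2 .$$

The positivity of the *unmodified* operator $\mathcal A$ is what limits the loss here to a factor $1/\omega$. Together with Eq. (11), this yields:

**Theorem 2.** *There are $a,B_0>0$, depending only on the lattice, $m$ and $\kappa$, such that for every size and field, all $T>0$ and $0<\omega\le1$,*

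$$|K(-i\omega)-\gamma_*|\le\frac\omega{\kappa^2}+\frac{B_0\,\epsilon^a}{\omega}. \tag{13}$$

*The frequency-independent number $\gamma_*$ lies in $[\kappa,1]$ and satisfies Eq. (12).*

### C. Junctions with Small or Negative $c_b$.

We estimate $\epsilon$ by testing stability against a phase slip at one junction. Treating the rest of the array as a resistor network is familiar from the problem of one antiferromagnetic bond [13]. Here that network serves as an upper bound on the energy cost in an arbitrary frustrated background.

All junctions are equivalent under lattice symmetries, and ${\rm tr}\,P=n-1$. Hence $r:=P_{bb}=(n-1)/N>1/4$. The vector $u=P\mathbf 1_b/r$ lies in $V$ and satisfies

$$u_b=1,\qquad\sum_{b'\ne b}u_{b'}^2=\frac1r-1=:C_\ell .$$

As $\ell\to\infty$, $C_\ell$ tends to $C=\nu/2-1$. This equals $\tfrac12$, $1$ and $2$ for the honeycomb, square and triangular lattices, respectively.

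Define $X=\sum_{b'}u_{b'}U'(\phi_{b'})$ and

$$Q_C(x,t)=U(x+t)-U(x)-tU'(x)+\tfrac12Ct^2 .$$

Applying $U''\le1$ to every junction other than $b$ gives

$$H(\phi+tu)-H(\phi)\le tX+Q_{C_\ell}(\phi_b,t). \tag{14}$$

The field does not appear in $Q$. The relevant constant is

$$\kappa_0=\min\{U''(x):\ Q_C(x,t)\ge0\text{ for all real }t\}. \tag{15}$$

The set in Eq. (15) is closed, and it contains the minima of $U$.

Suppose $0<\kappa<\kappa_0$. Each point of the compact set $\{x \bmod 2\pi:U''(x)\le\kappa\}$ has some $t$ with $Q_C(x,t)<0$. By compactness there are nonzero $t_1,\dots,t_k$, a number $\delta>0$ and a size $\ell_0$ such that

$$U''(x)\le\kappa,\quad\ell\ge\ell_0\quad\Longrightarrow\quad\min_iQ_{C_\ell}(x,t_i)\le-\delta . \tag{16}$$

In a ground state $X=0$. Equations (14) and (16) then force $c_b>\kappa$ for every $b$.

At $T>0$, translation invariance of the integration measure gives

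$$\big\langle e^{-[H(\phi+tu)-H(\phi)]/T}\big\rangle=1 \tag{17}$$

for every $t$. We use this identity twice.

First, applying $U''\le1$ to all junctions gives $H(\phi-su)-H(\phi)\le-sX+s^2/2r$. Thus $\langle e^{sX/T}\rangle\le e^{s^2/2rT}$ for all real $s$, and Chernoff's bound gives

$${\rm Prob}(t_iX>\delta/2)\le e^{-r\delta^2/(8t_i^2T)} .$$

Second, if $t_iX\le\delta/2$ and $Q_{C_\ell}(\phi_b,t_i)\le-\delta$, the shift by $t_iu$ lowers $H$ by at least $\delta/2$. By Eq. (17), this event has probability at most $e^{-\delta/2T}$. Summing over $i$, we obtain

$$\epsilon\le2k\,e^{-\alpha_0/T},\qquad\alpha_0=\min\Big(\frac\delta2,\ \min_i\frac{\delta^2}{32\,t_i^2}\Big). \tag{18}$$

## IV. Results.

Substituting Eq. (18) in Eq. (13), with $2\alpha=a\alpha_0$, gives our main theorem.

**Theorem 3.** *Suppose $0<\kappa<\kappa_0$. There are $\ell_0,B,\alpha>0$, depending only on the lattice, $U$ and $\kappa$, such that the following hold for all $\ell\ge\ell_0$ and all phase factors $A_b$.*

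*(i) In every ground state, all $c_b>\kappa$. Hence $\kappa\le\Gamma(c)\le1$ in every direction.*

*(ii) For all $T>0$ and $0<\omega\le1$,*

$$|K(-i\omega)-\gamma_*|\le\frac\omega{\kappa^2}+\frac{B\,e^{-2\alpha/T}}{\omega}, \tag{19}$$

*where $\kappa\le\gamma_*\le1$ and $0\le\gamma_*-\langle\Gamma(\tilde c)\rangle\le T\Lambda^2/\kappa^3$.*

At low temperature and for $e^{-\alpha/T}\le\omega\ll1$, the array is therefore a nearly ideal inductor. Its inverse inductance can be found, to order $T$, by solving a positive network for thermal configurations.

Part (i) also holds for any stationary state whose energy cannot be lowered by the finitely many shifts $t_iu$. One need not certify that an annealed state is a true ground state.

To check that $\kappa_0>0$, take $0<x<\pi$ and $t=2(\pi-x)$, so that $U(x+t)=U(x)$. At $x=\pi$, take $t$ small. A point of the set in Eq. (15) must then satisfy

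$$U'(x)\le C(\pi-x)\quad(0<x<\pi),\qquad\text{or}\qquad U''(\pi)\ge-C\quad(x=\pi). \tag{20}$$

Negative $x$ follows by symmetry.

### A. Honeycomb Arrays.

Take $U=1-\cos\phi$ and $C=\tfrac12$. The point $x=\pi$ is excluded by Eq. (20). Since $\sin x/(\pi-x)$ increases on $(0,\pi)$, the remaining condition is $|x|\le x_*$, where

$$x_*+2\sin x_*=\pi,\qquad x_*=1.2461\ldots$$

Thus $\kappa_0\ge\cos x_*=0.31902\ldots$, and Theorem 3 applies.

Averaging over directions gives a better bound. Let a bar denote the mean over junctions, and let $\Gamma_x,\Gamma_y$ refer to two perpendicular directions. The average of $\xi_b^2$ over these directions is one. Also $1/c\le1+(1-c)/\kappa$ for $\kappa\le c\le1$. For such bonds, Eq. (4) gives

$$\frac1{\bar c}\le\frac12\Big(\frac1{\Gamma_x}+\frac1{\Gamma_y}\Big)\le1+\frac{1-\bar c}\kappa . \tag{21}$$

Here $1-\bar c=H/N$. The inductance is thus bounded on both sides in terms of the energy per junction, whatever the vortex pattern.

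We bound the ground-state energy with a trial state. Deleting the junctions of one orientation leaves $\ell$ closed zigzag chains. Choose the phases so that $\phi_b=0$ on all but one junction of each chain, and rotate the chains by independent uniform angles.

Next, optimize the phase of each of the $\ell^2$ grains of one sublattice, holding the other sublattice fixed. Every junction touches exactly one optimized grain. Apart from $\ell$ exceptional grains, whose contributions are nonnegative, each contributes $|2+e^{i\psi}|$ to $\sum_b\cos\phi_b$, with $\psi$ uniform.

Parseval's identity for $(1+\tfrac12e^{i\psi})^{1/2}=1+\tfrac14e^{i\psi}+\cdots$ shows that the mean of $|2+e^{i\psi}|$ is at least $2(1+\tfrac1{16})=\tfrac{17}8$. Since $N=3\ell^2$, every ground state has

$$\bar c\ge\tfrac{17}{24}\,(1-1/\ell). \tag{22}$$

With $\kappa=0.319$, Eqs. (21) and (22) give, for all sufficiently large arrays and every field,

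$$1\le\tfrac12(L_x+L_y)<1.92\qquad(T=0,\ \omega\to0). \tag{23}$$

For $0<T\le1$, let $F$ be the free energy defined with the normalized uniform measure, so that $\langle H\rangle\le F$. Restrict each phase in the partition function to lie within $\sqrt T$ of a ground state of energy $H_0$. This gives

$$\langle H\rangle\le H_0+2NT+nT\ln(\pi/\sqrt T).$$

Thus $1-\langle\bar c\rangle\le0.30$ for large $\ell$ and small $T$, in every field.

Now take $\kappa=0.31$ and apply Eq. (21) to $\tilde c\ge c$. The inequality between arithmetic and harmonic means, Jensen's inequality and Eq. (12) give

$$\tfrac12(\gamma_{*x}+\gamma_{*y})\ge\frac1{1+0.30/0.31}>0.508 .$$

Combining this with Eq. (19), we obtain:

**Corollary.** *For the sinusoidal honeycomb array there are positive constants $\ell_0,T_0,\omega_0,\alpha$ such that, in every magnetic field,*

$$\tfrac12\big[L_x^{-1}(\omega)+L_y^{-1}(\omega)\big]>\tfrac12$$

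*whenever $\ell\ge\ell_0$, $0<T\le T_0$ and $e^{-\alpha/T}\le\omega\le\omega_0$.*

Neither $T_0$ nor $\alpha$ depends on $f$. The equilibrium behavior of this array, by contrast, has been disputed even at $f=\tfrac12$ [14].

An exponential lower cutoff on $\omega$ is necessary. Fix the size, and replace $A$ by $A-p\xi$, which leaves all plaquette fluxes unchanged. Equation (6) equals $F''(p)/N$. Since $F$ is bounded on the real line, at each $T$ there is a $p$ with $K(0)\le0$.

By the perturbation lemma of Holley and Stroock [15], the spectral gap of $-\mathcal L$ satisfies $\lambda_1\ge\lambda_0Te^{-2N/T}$. Here $\lambda_0$ is the gap of the Laplacian on the configuration torus, and $2N$ bounds the oscillation of $H$. Because $Pc\xi$ is a gradient, its spectral measure for $\mathcal A$ lies in $[\lambda_1,\infty)$. Hence $|K(-i\omega)-K(0)|\le\omega/\lambda_1^2$.

At $\omega=e^{-5N/T}$ and small $T$, the response is therefore no longer close to $\gamma_*$. In particular, $\gamma_*$ need not equal the equilibrium helicity modulus.

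### B. Square and Triangular Arrays.

Theorems 1 and 2 apply to these lattices without further conditions. Theorem 3 applies when the current-phase relation is sufficiently skewed.

As an example, take the relation of a sinusoidal junction in series with an inductance $\sigma$, measured in Josephson units, with $0\le\sigma<1$. In our normalization,

$$\phi=y+\sigma\sin y,\qquad U'=(1+\sigma)\sin y,\qquad U''=\frac{(1+\sigma)\cos y}{1+\sigma\cos y}.$$

With $S=\sigma+(1+\sigma)/C$, the conditions (20) become $S\sin y\le\pi-y$ for $0<y<\pi$, and $S\le1$ for $y=\pi$. If $S>\pi/2$, they confine $y$ to a closed subinterval of $(-\pi/2,\pi/2)$, so $\kappa_0>0$. Theorem 3 therefore holds for square arrays with $0.286\le\sigma<1$ and for triangular arrays with $0.714\le\sigma<1$.

Some such restriction is needed if arbitrary flux patterns are allowed. Take the sinusoidal square array with $A_b=\pi$ on one junction along $x$ and $A=0$ elsewhere. This is the marginal single-$\pi$-bond problem [13].

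Write $\zeta_{b'}=e^{i\theta_i}-e^{i\theta_j}$ for $b'=(i,j)$. Since $P\zeta=\zeta$, we have $|\zeta_b|^2\le r\sum_{b'}|\zeta_{b'}|^2$. The energy relative to the aligned state is

$$\tfrac12\sum_{b'}|\zeta_{b'}|^2-|\zeta_b|^2\ge(\tfrac12-r)\sum_{b'}|\zeta_{b'}|^2 .$$

Here $1-2r=1/n>0$, so the aligned state is the unique ground state up to a global rotation. It has $c_b=-1$ and all other bonds equal to one.

The vector $P\mathbf 1_b$ is an eigenvector of $PcP$ with eigenvalue $1-2r$. With $\xi_b^2=2$ and $N=2n$, Eq. (3) gives

$$\Gamma_x=1-\frac{2\xi_b^2}{N(1-2r)}=-1$$

at every size. A single $\pi$ junction thus reverses the sign of the ground-state inverse inductance of a periodic square array. Theorem 3 shows that no flux pattern can do this in a large honeycomb array.

## V. Conclusion.

The equivalent-network theorem of [4] extends to finite temperature, with an error that is uniform in size and magnetic field. When $\kappa_0>0$, the network is uniformly positive in every ground state, and it describes the dynamics down to exponentially small frequencies. For sinusoidal honeycomb arrays, no field can double the direction-averaged inductance in this regime. Any deeper structure in the field dependence requires higher temperatures or frequencies outside this window.

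We have not proved a field-independent lower bound for *sinusoidal* square or triangular arrays in a *uniform* field, the cases simulated in [4]. For these, our results are Eq. (10) and the bound (13) in terms of $\epsilon$. The $\pi$-junction example shows that a proof for the square array would have to use the uniformity of the field. We have also not evaluated $T_0$ or $\alpha$, and our estimates do not locate the equilibrium peaks in $f$.
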